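\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Toric ideals of bipartite graphs generated in one degree]
{Gr\"obner bases of toric ideals of bipartite graphs generated in one degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is an MG-graph if some Gr\"obner basis of its toric ideal is a minimal
generating set. Garc\'ia-Marco, M\'arquez-Corbella and Tatakis showed that a
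bipartite graph has this property whenever its toric ideal is generated in a
single degree $k$. We give a short, self-contained proof by writing down a
suitable reverse lexicographic order. For $k\geq 3$, the edges are sorted by the
length of a longest cycle through them. For $k=2$, they are sorted by the number
of connected vertex sets outside their neighborhood; this reproves a theorem of
Ohsugi and Hibi, which the original proof quotes. No decomposition of the graph
is needed. The argument for $k\geq3$ applies to every bipartite graph that
contains no subdivision of $K_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring over a field $\K$. Every
Gr\"obner basis of $I$ generates $I$, but usually some of its elements are
redundant as generators. Following \cite{GMT}, we call $I$ an \emph{MG-ideal}
when, for some monomial order, it has a Gr\"obner basis that is a minimal
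generating set. A graph $G$ whose toric ideal $I_G$ has this property is an
\emph{MG-graph}.

Several families of MG-graphs are known. They include the complete graphs, by
De Loera, Sturmfels and Thomas \cite{DST}, and the bipartite graphs whose toric
ideal is a complete intersection (see \cite[Section 3]{GRV} and
\cite[Corollary 4.7]{GMT}). Ohsugi and Hibi \cite{OH1} showed that a bipartite
graph is an MG-graph if its toric ideal is generated by quadrics, and in
\cite{OH2} they showed that bipartiteness cannot be dropped. Garc\'ia-Marco,
M\'arquez-Corbella and Tatakis extended the result of \cite{OH1} to all degrees.

\begin{theorem}[{\cite[Theorem 1.1]{GMT}}]\label{main}
If $G$ is a bipartite graph and the minimal generators of $I_G$ all have one and
the same degree $k$, then $I_G$ is an {\rm MG}-ideal.
\end{theorem}

The proof in \cite{GMT} quotes \cite{OH1} for $k=2$. For $k\geq3$, it rests on a
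structure theorem: the biconnected blocks of $G$ are $2$-clique sums of
generalized theta graphs \cite[Theorem 5.7]{GMT}. One then checks that all
reduced Gr\"obner bases of these pieces are minimal generating sets, and carries
the MG-property through the clique sums using product orders and Buchberger's
criterion \cite[Corollary 3.5, Propositions 4.4 and 4.6]{GMT}.

The purpose of this note is to prove Theorem \ref{main} without any of these
results. We attach an integer to each edge, sort the variables by it, and take
the degree reverse lexicographic order. Only the basic definitions and
properties of Gr\"obner bases are assumed.

Some of the ideas come from earlier work. The congruence for cycle lengths that
opens the proof of Lemma \ref{noK4} is \cite[Lemma 5.4]{GMT}. Reverse
lexicographic orders are already used in \cite{OH1}, and making the shared edge
of a clique sum the least variable of one summand is the device of
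\cite[Proposition 4.6]{GMT}. Lemma \ref{convex} is a quantitative form of the
theorem of Golumbic and Goss \cite{GG} on the existence of bisimplicial edges.
Its proof turns into a count the technique of enlarging a connected set that has
no neighbor on a given path, found in \cite{CRS,BDHT}. The resulting inequality
is analogous to the strict concavity, along the paths of a tree, of the number
of subtrees through a vertex \cite{SW}. What we add is the two explicit
orderings and the observation that one elementary criterion handles both.

Section \ref{basic} fixes the notation and proves two standard facts about
binomials of cycles. In Section \ref{criterion} we define admissible orderings
of the edges and show that a bipartite graph with such an ordering is an
MG-graph (Proposition \ref{admissibleMG}). In Section \ref{onedegree} we give
the two orderings (Propositions \ref{longest} and \ref{quadrics}) and deduce
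Theorem \ref{main}. Section \ref{conclusion} contains final remarks and two
questions.

\section{Basic notions on toric ideals of bipartite graphs}\label{basic}

Throughout, $G$ is a finite simple bipartite graph, and we write $uv$ for the
edge $\{u,v\}$. Paths and cycles do not repeat vertices. The \emph{interior} of
a path is the set of its vertices other than its two ends. A \emph{chord} of a
cycle $c$ is an edge of $G$ that is not in $c$ but has both ends on $c$, and $c$
is \emph{chordless} if it has none.

Let $R=\K[x_e \mid e\in E(G)]$ and let $\mm$ be the ideal generated by the
variables. The \emph{toric ideal} $I_G$ is the kernel of the homomorphism
\[
R\longrightarrow \K[t_v\mid v\in V(G)],\qquad x_{uv}\longmapsto t_ut_v .
\]
The \emph{multidegree} of a monomial of $R$ is the exponent vector of its image.
Thus a polynomial lies in $I_G$ if and only if its coefficients add up to zero
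in each multidegree.

A cycle $c$ with consecutive edges $e_1,\ldots,e_{2q}$ determines, up to sign,
the binomial
\[
B_c=x_{e_1}x_{e_3}\cdots x_{e_{2q-1}}-x_{e_2}x_{e_4}\cdots x_{e_{2q}}\in I_G .
\]
We call these two monomials the \emph{halves} of $c$, and we set
\[
\mM_G=\{B_c\mid c \text{ is a chordless cycle of } G\}.
\]
The next two lemmas are well known (see \cite{ST,VILL}); we include their
proofs.

\begin{lemma}\label{alternating}
Let $m\neq m'$ be monomials of the same multidegree. Then some cycle of $G$ has
one half dividing $m$ and the other half dividing $m'$.
\end{lemma}

\begin{proof}
After canceling common factors, we may assume that $m$ and $m'$ are coprime.
Let $V_1,V_2$ be a bipartition of $G$. Direct the edges occurring in $m$ from
$V_1$ to $V_2$, and those occurring in $m'$ from $V_2$ to $V_1$. These two sets
of edges are nonempty and disjoint, and they cover the same vertices. So every
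vertex with an incoming edge has an outgoing one, and there is a directed cycle.
Its edges occur alternately in $m$ and in $m'$.
\end{proof}

\begin{lemma}\label{independent}
The elements of $\mM_G$ are linearly independent modulo $\mm I_G$. In
particular:
\begin{itemize}
\item[(a)] if $\mM_G$ generates $I_G$, then it is a minimal generating set;
\item[(b)] if $I_G$ is generated in degree $k$, then every chordless cycle of
$G$ has length $2k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a chordless cycle and let $\mathbf a$ be the multidegree of $B_c$.
The monomials of multidegree $\mathbf a$ correspond to the perfect matchings of
the subgraph induced on $V(c)$. This subgraph is $c$, so they are the two halves
of $c$, and $(I_G)_{\mathbf a}=\K B_c$. No variable divides $B_c$, hence
$(x_eI_G)_{\mathbf a}=0$ for every edge $e$, and $(\mm I_G)_{\mathbf a}=0$.
Since distinct chordless cycles have distinct vertex sets, and so distinct
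multidegrees, the linear independence follows. It implies (a). It also implies
(b), because in that case $I_G/\mm I_G$ is concentrated in degree $k$.
\end{proof}

\section{MG-graphs and orderings of the edges}\label{criterion}

In this section we reduce the problem to finding a suitable ordering of $E(G)$.

\begin{definition}\label{admissible}
A \emph{shortcut} of a cycle $c$ is a cycle with consecutive edges
$e_1,\ldots,e_{2q}$, where $e_1,\ldots,e_{2q-1}$ form a path in $c$ and $e_{2q}$
is a chord of $c$. A total ordering of $E(G)$ is \emph{admissible} if every
cycle with a chord has a shortcut whose least edge $e_i$ has even index $i$.
\end{definition}

Given a total ordering of $E(G)$, we order the variables in the same way and let
$\succeq$ be the resulting degree reverse lexicographic order. We use one
feature of $\succeq$: for every cycle $d$, the initial monomial $\ini(B_d)$ is
the half of $d$ that avoids the least edge of $d$.

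\begin{proposition}\label{admissibleMG}
If the ordering of $E(G)$ is admissible, then $\mM_G$ is a Gr\"obner basis of
$I_G$ with respect to $\succeq$, and $G$ is an {\rm MG}-graph.
\end{proposition}

\begin{proof}
Let $m$ be a minimal monomial generator of $\ini(I_G)$, and let $m'$ be the
smallest monomial with the same multidegree as $m$. Any element of $I_G$
involving $m'$ involves another monomial of that multidegree, so
$m'\notin\ini(I_G)$. In particular $m\ne m'$, and Lemma \ref{alternating} gives
a cycle $c$ with halves $h\mid m$ and $h'\mid m'$. As $h'\notin\ini(I_G)$, we
have $h=\ini(B_c)$, and then $h=m$ by minimality. Therefore no proper divisor of
$h$ or of $h'$ lies in $\ini(I_G)$.

Suppose that $c$ has a chord, and take a shortcut $d$ of $c$, with edges
$e_1,\ldots,e_{2q}$, whose least edge has even index. Then
$\ini(B_d)=x_{e_1}x_{e_3}\cdots x_{e_{2q-1}}$. This monomial divides a half of
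$c$, and it does so properly because $d$ is shorter than $c$. This is a
contradiction.

Hence $m=\ini(B_c)$ with $c$ chordless. So $\mM_G$ is a Gr\"obner basis, and it
is a minimal generating set by Lemma \ref{independent}(a).
\end{proof}

\begin{example}\label{domino}
Let $G$ consist of a hexagon $c$ with consecutive edges $f_1,\ldots,f_6$ and a
chord $f_7$ joining the ends of the path $f_1,f_2,f_3$. Writing $x_i$ for
$x_{f_i}$, we have
\[
\mM_G=\{x_1x_3-x_2x_7,\ x_4x_6-x_5x_7\},\qquad B_c=x_1x_3x_5-x_2x_4x_6 .
\]
Every ordering that begins with $f_7$, $f_2$ or $f_5$ is admissible. An ordering
that begins with $f_1,f_4$ is not. It gives the initial monomials $x_2x_7$ and
$x_5x_7$, and neither of them divides a half of $c$.
\end{example}

\section{Toric ideals of bipartite graphs generated in one degree}\label{onedegree}

By Lemma \ref{independent}(b) and Proposition \ref{admissibleMG}, Theorem
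\ref{main} will follow once we find an admissible ordering for each graph whose
chordless cycles all have length $2k$. We begin with $k\geq3$, where a single
consequence of the hypothesis is enough.

\begin{lemma}\label{noK4}
If all chordless cycles of $G$ have length $2k$ with $k\geq3$, then no subgraph
of $G$ is a subdivision of $K_4$.
\end{lemma}

\begin{proof}
Every cycle of $G$ has length congruent to $2$ modulo $2k-2$. Indeed, this holds
for chordless cycles, and it follows for the others by induction, since a chord
splits a cycle of length $\ell$ into two shorter cycles whose lengths add up to
$\ell+2$.

The four triangles of $K_4$ cover each edge twice, and so do its three
$4$-cycles. A subdivision of $K_4$ in $G$ would thus give four cycles with the
same total length as three cycles. Then $8\equiv 6 \pmod{2k-2}$, which is false
for $k\geq 3$.
\end{proof}

For an edge $e$, let $\lambda(e)$ be the length of a longest cycle through $e$,
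with $\lambda(e)=0$ if there is no such cycle.

\begin{proposition}\label{longest}
If no subgraph of $G$ is a subdivision of $K_4$, then every ordering of $E(G)$
along which $\lambda$ is nondecreasing is admissible.
\end{proposition}

\begin{proof}
Let $f=uv$ be a chord of a cycle $c$, and let $P_1,P_2$ be the two paths from
$u$ to $v$ in $c$. Let $P$ be the path obtained by deleting $f$ from a longest
cycle through $f$. Each of these three paths has length at least $2$.

The interior of $P$ cannot meet the interiors of both $P_1$ and $P_2$.
Otherwise, a shortest subpath of $P-\{u,v\}$ joining these two interiors would
meet $c$ only at its ends, and together with $c$ and $f$ it would form a
subdivision of $K_4$. So we may assume that $P$ and $P_1$ have disjoint
interiors. Then $P\cup P_1$ is a cycle longer than $P\cup\{f\}$, whence
$\lambda(e)>\lambda(f)$ for every edge $e$ of $P_1$. The least edge of the
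shortcut $P_1\cup\{f\}$ is therefore the chord $f$, whose index is even.
\end{proof}

We turn to $k=2$. For an edge $uv$, let $\mF(uv)$ be the family of nonempty sets
$S\subseteq V(G)$ that induce a connected subgraph and contain no neighbor of
$u$ and no neighbor of $v$. In particular, such sets contain neither $u$ nor
$v$. Put $\varphi(uv)=|\mF(uv)|$.

\begin{lemma}\label{convex}
Suppose that all chordless cycles of $G$ have length $4$. If $(a,u,v,b)$ is a
path and $ab\notin E(G)$, then
\[
\varphi(au)+\varphi(vb)>2\,\varphi(uv).
\]
\end{lemma}

\begin{proof}
The path is induced, since $G$ is bipartite and $ab\notin E(G)$. Let
$S\in\mF(uv)$; it contains none of $a,u,v,b$. Moreover, $S$ cannot contain both
a neighbor of $a$ and a neighbor of $b$. Otherwise, a shortest path from $a$ to
$b$ with interior in $S$ would form with $(a,u,v,b)$ a chordless cycle of length
at least $5$. We can therefore assign to $S$ two elements of the disjoint union
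$\mF(au)\sqcup\mF(vb)$:
\begin{itemize}
\item $S$ and $S\cup\{a\}$ in $\mF(vb)$, if $S$ contains a neighbor of $a$;
\item $S$ and $S\cup\{b\}$ in $\mF(au)$, if $S$ contains a neighbor of $b$;
\item $S$ in $\mF(au)$ and $S$ in $\mF(vb)$, otherwise.
\end{itemize}
Removing $a$ and $b$ from an assigned set gives back $S$. Hence no element is
assigned twice, and $\{a\}\in\mF(vb)$ is never assigned. The inequality follows.
\end{proof}

\begin{proposition}\label{quadrics}
If all chordless cycles of $G$ have length $4$, then every ordering of $E(G)$
along which $\varphi$ is nonincreasing is admissible.
\end{proposition}

\begin{proof}
Let $c$ be a cycle with a chord; as $G$ is bipartite, $c$ has length at least
$6$. Let $uv$ be the least edge of $c$, and extend it to a path $(a,u,v,b)$ in
$c$. Then $\varphi(uv)\geq\varphi(au)$ and $\varphi(uv)\geq\varphi(vb)$, so $ab$
is an edge by Lemma \ref{convex}, and thus a chord of $c$. In the shortcut
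\[
e_1=au,\quad e_2=uv,\quad e_3=vb,\quad e_4=ba,
\]
the edge $e_2$ precedes $e_1$ and $e_3$. So the least edge is $e_2$ or $e_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has no cycle, then every ordering of $E(G)$ is admissible. Otherwise $G$
has a chordless cycle. By Lemma \ref{independent}(b), all its chordless cycles
have length $2k$, and so $k\geq2$. An admissible ordering is given by
Proposition \ref{quadrics} if $k=2$, and by Lemma \ref{noK4} and Proposition
\ref{longest} if $k\geq3$. In every case, $I_G$ is an MG-ideal by Proposition
\ref{admissibleMG}.
\end{proof}

Propositions \ref{admissibleMG} and \ref{longest} make no assumption on the
degrees of the generators, so they also give the following.

\begin{corollary}\label{seriesparallel}
Every bipartite graph that contains no subdivision of $K_4$ as a subgraph is an
{\rm MG}-graph.
\end{corollary}

If $G$ is bipartite and $I_G$ is a complete intersection, then $G$ contains no
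subdivision of $K_4$ \cite[Theorem 2.13 and Corollary 3.4]{GRV}. Hence Corollary
\ref{seriesparallel} also recovers the complete intersection case mentioned in
the introduction.

\section{Conclusion}\label{conclusion}

Theorem \ref{main} holds with an explicit degree reverse lexicographic order:
list the variables, starting from the least, by increasing $\lambda$ when
$k\geq3$ and by decreasing $\varphi$ when $k=2$, breaking ties arbitrarily. The
proof does not describe the graphs involved, so the structure theorem
\cite[Theorem 5.7]{GMT} keeps its independent interest.

Not every bipartite graph has an admissible ordering, since the cube is not an
MG-graph \cite[Example 4.1]{GMT}. We close with two questions. Which bipartite
graphs have an admissible ordering? In particular, does every bipartite MG-graph
have one?

\end{document}
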